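\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Spectral minimal partitions of the sphere and Platonic solids: instability of the icosahedron and stability of the cube and the dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral minimal partition problem
\[
\mathfrak{L}_k:=\inf\Big\{\max_{1\le i\le k}\lambda_1(D_i):\ D_1,\dots,D_k\subset\Sp\ \text{pairwise disjoint domains}\Big\},
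\]
where $\lambda_1$ is the first Dirichlet eigenvalue. Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof asked, for each of $k=4,6,12,20$, whether the Platonic solid with $k$ faces solves this problem. First, we answer the question for $k=20$ in the negative: the icosahedral partition is not even a local minimizer. Next, we prove that the cubical and dodecahedral partitions are strict local minimizers modulo rotations, among all partitions close to them in measure. Finally, we show that both are global minimizers among partitions into simply connected cells avoiding the vertices, and that the cube is the unique global minimizer among partitions invariant under a quarter turn. Unrestricted global minimality for $k=6,12$ remains open. Our main tool is an exact count of the low eigenvalues of an Aharonov-Bohm operator, obtained by comparing representations of the symmetry group through nonlinear contractions.
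\end{abstract}

\section{Introduction}\label{sec:1}

This paper deals with the optimal partition problem
\begin{align}\label{def:problem}
\mathfrak{L}_k:=\inf_{\cD}\Lambda(\cD),\qquad \Lambda(\cD):=\max_{1\le i\le k}\lambda_1(D_i),
\end{align}
on the unit sphere $\Sp\subset\R^3$. A $k$-partition $\cD=(D_1,\dots,D_k)$ is a family of pairwise disjoint, nonempty, connected open subsets of $\Sp$, called cells. The cells need not be regular and need not exhaust the sphere. We write $\lambda_1(D)$ for the first Dirichlet eigenvalue of the Laplace-Beltrami operator on $D$. The \emph{ground state} of $D$ is the positive first eigenfunction with unit $L^2$ norm, extended by zero. The symbols $|A|$ and $\|\cdot\|$ denote the area and the norm of $L^2(\Sp)$.

Problems of this type describe limits of strongly competing systems. On the sphere they also govern the growth of subharmonic functions with disjoint supports, and hence the exponents in monotonicity formulas of Alt-Caffarelli-Friedman type \cite{FH,ACF,CTV}. For existence and regularity of minimizers we refer to \cite{CTV,CL,HHT1}.

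For $k=2$, two hemispheres solve \eqref{def:problem}. For $k=3$, Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT2} proved that three equal lunes are optimal, and they proposed the regular tetrahedron as a candidate for $k=4$. Very recently, Sundqvist \cite{Sun} used their theorem to find the minimal $3$-partition of the disc, and Y. Zhang \cite{Zha} proved the honeycomb conjecture for the planar problem as $k\to\infty$.

For $k\in\{4,6,12,20\}$, let $(G_1,\dots,G_k)$ be the radial projections onto $\Sp$ of the open faces of the Platonic solid with $k$ faces. We denote by $\Lambda_k$ their common first eigenvalue, by $g_i$ the ground state of $G_i$, and by $\cV\subset\Sp$ the set of vertices. Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof \cite[Section 6.2]{BHH} posed the problem of proving or disproving, for each of these four values of $k$, that this partition is minimal. The computations of Elliott and Ranner \cite{ER} and of Bogosel \cite{Bog}, carried out for the sum of the eigenvalues, support the cases $k=4,6,12$. For $k=20$ they point to a pattern of pentagons and hexagons instead. We are not aware of a rigorous result on the minimality, global or local, of these partitions for $k=6,12,20$.

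Our first theorem settles the case $k=20$.

\begin{theorem}\label{thm:ico}
Let $k=20$. There exist $c,C>0$ such that, for every small $\varepsilon>0$, there is a $20$-partition $(D_1^\varepsilon,\dots,D_{20}^\varepsilon)$ with
\[
|D_i^\varepsilon\triangle G_i|\le C\varepsilon,\qquad \lambda_1(D_i^\varepsilon)\le\Lambda_{20}-c\varepsilon^2,\qquad \forall\,1\le i\le 20.
\]
In particular, $\mathfrak{L}_{20}<\Lambda_{20}$.
\end{theorem}

The cube and the dodecahedron behave in the opposite way.

\begin{theorem}\label{thm:local}
Let $k\in\{6,12\}$. There exist $\delta,c>0$ such that every $k$-partition $\cD$ with $\sum_i|D_i\triangle G_i|<\delta$ satisfies
\begin{align}\label{eq:stability}
\Lambda(\cD)\ge\Lambda_k+c\min_{R\in SO(3)}\sum_{i=1}^k\|u_i\circ R-g_i\|^2,
\end{align}
where $u_i$ is the ground state of $D_i$. Thus $\Lambda(\cD)>\Lambda_k$, unless $\cD$ coincides with a rotation of $(G_1,\dots,G_k)$ up to null sets.
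\end{theorem}

We also obtain global minimality in two classes, neither of which involves any closeness to the Platonic partition.

\begin{theorem}\label{thm:global}
(1) Let $k\in\{6,12\}$. If the cells of a $k$-partition $\cD$ are simply connected and contain no point of $R\cV$, for some $R\in SO(3)$, then $\Lambda(\cD)\ge\Lambda_k$.\\
(2) If some rotation by the angle $\pi/2$ permutes the cells of a $6$-partition $\cD$, then $\Lambda(\cD)\ge\Lambda_6$. Equality forces $\cD$ to be a cubical partition up to null sets.
\end{theorem}

Let us describe the approach. An odd number of edges meet at each vertex, so these partitions are not nodal partitions of spherical harmonics. They are, however, nodal for the Aharonov-Bohm operator with half-integer fluxes at $\cV$; see \cite{HH} for this point of view, and \cite{TW} for the same objects under the name of $\mathbb{Z}/2$ eigenfunctions. For planar partitions, Berkolaiko, Canzani, Cox, Kuchment and Marzuola \cite{BCCKM,BCCM} related stability, and minimality in a homology class, to the position of the partition energy in the spectrum of this operator. The passage from spectral information to Theorems \ref{thm:ico} and \ref{thm:global} (1) follows their philosophy, although we give direct proofs.

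The difficulty is to determine that position, since neither $\Lambda_k$ nor $g_i$ is explicit. For the icosahedron, we produce an extra low eigenfunction by differentiating a homogeneous harmonic function twice. For the cube and the dodecahedron, we show that $\Lambda_k$ is exactly the $k$-th eigenvalue and has multiplicity four (Theorem \ref{thm:spectrum}). To exclude the unwanted symmetry classes, we map each of them by a norm-preserving contraction into the class of the infinitesimal rotations (Lemma \ref{lem:contraction}). The idea of comparing representations of a Coxeter group through the angles between fixed subspaces is due to Kassabov \cite{Kas}. A spectral analysis of the tetrahedral cone, made for the purposes of regularity theory, can be found in \cite{Tj}.

\begin{remark}
(i) Theorems \ref{thm:local} and \ref{thm:global} fall short of proving that $\mathfrak{L}_6=\Lambda_6$ and $\mathfrak{L}_{12}=\Lambda_{12}$, and we leave these two identities open. The case $k=4$ is not treated here.\\
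(ii) All twenty eigenvalues decrease in Theorem \ref{thm:ico}. Hence the icosahedron does not minimize their sum, or any power mean, either.\\
(iii) In Theorem \ref{thm:local} the junctions may move, and the cells may have holes or long tentacles.\\
(iv) The partitions constructed for Theorem \ref{thm:ico} have simply connected cells avoiding $\cV$. Therefore Theorem \ref{thm:global} (1) is false for $k=20$.
\end{remark}

Section \ref{sec:2} fixes the setting and contains a Poincar\'e inequality on spherical rhombi. The eigenvalue count is carried out in Section \ref{sec:3}. Theorems \ref{thm:ico}, \ref{thm:local} and \ref{thm:global} are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}, respectively. The letters $c$ and $C$ stand for positive constants whose values may change between occurrences.

\section{Preliminaries}\label{sec:2}

Fix $k\in\{6,12,20\}$, and write $\Lambda:=\Lambda_k$ and $g:=\sum_i g_i$. Each face has $p$ sides and each vertex belongs to $q$ faces, where $(p,q)=(4,3),(5,3),(3,5)$, respectively. Let $\Sigma$ be the union of the open edges, and let $W\subset O(3)$ be the symmetry group of the solid.

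The mirrors of $W$ cut $\Sp$ into triangles, on which $W$ acts simply transitively. We fix one of them, $F=OMV$, where $O$ is the center of a face, $M$ is the midpoint of an edge and $V\in\cV$. The reflections $s_1,s_2,s_3$ in the sides $OM$, $OV$, $MV$ generate $W$, and
\begin{align}\label{eq:coxeter}
(s_1s_2)^p=(s_2s_3)^q=(s_1s_3)^2=1.
\end{align}
For an edge $e$, let $P_e$ be the open rhombus formed by the four triangles around the midpoint of $e$. These rhombi tile $\Sp$.

\begin{lemma}\label{lem:mirror}
Any center of a face and any vertex lie on a common mirror.
\end{lemma}
\begin{proof}
For the cube with a face centered at $(0,0,1)$, the two mirrors $x_1=\pm x_2$ contain all the vertices. For the dodecahedron, the axis of a face lies in five mirrors. Each of them contains four vertices, none on the axis, which accounts for all twenty. The icosahedral case follows by duality.
\end{proof}

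Next we introduce the function spaces. Let $\cX$ be the space of real functions $\psi$ on $\Sp$ whose restriction to each $G_i$ belongs to $H^1(G_i)$, and let $\psi^i$ be the trace of this restriction. Define
\begin{align*}
&m(\psi):=-(\psi^i+\psi^j)\quad\text{on the edge between $G_i$ and $G_j$},\\
&\cH:=\{\psi\in\cX: m(\psi)=0\},\qquad Q(\psi,\chi):=\sum_{i=1}^k\int_{G_i}(\nabla\psi\cdot\nabla\chi-\Lambda\psi\chi),
\end{align*}
and $Q(\psi):=Q(\psi,\psi)$. We denote by $\mu_1\le\mu_2\le\cdots$ the eigenvalues of the Dirichlet integral on $\cH$. This is the Aharonov-Bohm spectrum, and the word \emph{eigenfunction} refers to this problem unless stated otherwise. The group $W$ acts on $\cH$ by $w\psi:=\psi\circ w^{-1}$ and preserves $Q$.

If $e$ is the edge between $G_i$ and $G_j$, let $\psi_e$ be the function on $P_e$ equal to $\psi$ in $G_i$ and to $-\psi$ in $G_j$. It is defined up to sign, and it belongs to $H^1(P_e)$ when $\psi\in\cH$. We call $\psi$ a \emph{smooth section} if it is smooth in every face and every $\psi_e$ is smooth. Differential operators with smooth coefficients preserve smooth sections.

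Eigenfunctions are real analytic sections, so they cannot vanish on an open set without vanishing identically. Conversely, a smooth section $\psi\in\cX$ with $-\Delta\psi=\mu\psi$ is an eigenfunction. Indeed, points have zero capacity, so the elements of $\cH$ vanishing near $\cV$ are dense in $\cH$.

For $\xi\in\R^3$, let $L_\xi:=(\xi\times x)\cdot\nabla$ be the corresponding infinitesimal rotation.

\begin{lemma}\label{lem:g}
(1) The function $g$ is a $W$-invariant smooth section, $|\nabla g|>0$ on $\Sigma$, and $|\nabla^jg|\le C\operatorname{dist}(\cdot,\cV)^{q/2-j}$ for $j=0,1,2$.\\
(2) For every $\psi\in\cX$,
\begin{align}\label{eq:green}
Q(g_i,\psi)=-\int_{\partial G_i}|\nabla g|\,\psi^i,\qquad Q(g,\psi)=\int_\Sigma|\nabla g|\,m(\psi).
\end{align}
In particular, $Q$ vanishes on $\operatorname{span}\{g_1,\dots,g_k\}\subset\cH$.\\
(3) The functions $g$ and $L_\xi g$, $\xi\ne0$, are nonzero eigenfunctions with eigenvalue $\Lambda$.
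\end{lemma}
\begin{proof}
Invariance follows from the simplicity of $\lambda_1(G_i)$. Hence $g_e$ is the odd reflection of $g_i$ across $e$ and is smooth. The Hopf lemma gives $|\nabla g|>0$ on $\Sigma$. Separation of variables in a sector of angle $2\pi/q$ gives the bound for $j=0$, and interior estimates for the reflected function give it for $j=1,2$. Point (2) is Green's formula.

Since $q\ge3$, Point (1) shows that $L_\xi g\in\cX$, and $L_\xi$ commutes with $\Delta$. Finally, $L_\xi g\not\equiv0$, because the zero set of $g$ is not invariant under a one-parameter group of rotations.
\end{proof}

We now identify the first nonzero Neumann eigenvalue of the rhombi.

\begin{lemma}\label{lem:rhombus}
Let $k\in\{6,12\}$. If $w\in H^1(P_e;\mathbb{C})$ and $\int_{P_e}w=0$, then $\int_{P_e}|\nabla w|^2\ge\Lambda\int_{P_e}|w|^2$. Equality holds only for constant multiples of $g_e$.
\end{lemma}
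\begin{proof}
Let $\Lambda^*$ be the first Dirichlet eigenvalue of the dual face, formed by the six triangles around $V$. We claim that
\begin{align}\label{eq:numbers}
\Lambda<\Lambda^*\qquad\text{and}\qquad\Lambda<20.
\end{align}
Let $z_\ell$ be the largest zero of the Legendre polynomial of degree $\ell$. The cap $\{x_3>z_\ell\}$ has first eigenvalue $\ell(\ell+1)$. Moreover, each face contains a cap congruent to $\{x_3>z\}$, with $z=\cos|OM|=1/(2\sin(\pi/p))$.

For the cube, $z^2=1/2<3/5=z_3^2$, so $\Lambda<12$. The dual face is an octant, with first eigenfunction $x_1x_2x_3$, so $\Lambda^*=12$. For the dodecahedron,
\[
z^2=\frac{5+\sqrt5}{10}<0.73<z_4^2=\frac{15+2\sqrt{30}}{35}<0.81,
\]
so $\Lambda<20$. The dual face has area $\pi/5$, which is the area of $\{x_3>0.9\}$. Since $z_4<0.9$, the spherical Faber-Krahn inequality \cite{Spe} gives $\Lambda^*>20$. This proves \eqref{eq:numbers}.

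Take the rhombus centered at $M$, and split its Neumann eigenfunctions according to their parity under $s_1$ and $s_3$. Those even under both extend by reflection to $W$-invariant spherical harmonics. The basic invariants of $W$ have degrees $2,4,6$ or $2,6,10$, so the nonconstant ones have eigenvalue at least $20$. Those odd under $s_1$ vanish on $OM$. Their restrictions to $F$ extend by even reflection to test functions on the dual face, so their eigenvalues are at least $\Lambda^*$. Those even under $s_1$ and odd under $s_3$ give Dirichlet eigenfunctions of a face. Their least eigenvalue is $\Lambda$, attained only by multiples of $g_e$. The lemma follows from \eqref{eq:numbers}.
\end{proof}

Finally, we recall the spherical form of Kirszbraun's theorem, which goes back to Valentine \cite{Val}. The statement below is a special case of \cite[Theorem A]{LS}. Distances are geodesic.

\begin{lemma}[\cite{Val,LS}]\label{lem:kirszbraun}
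Let $n\ge2$ and $A\subset\mathbb{S}^n$. Every $1$-Lipschitz map from $A$ into a closed octant of $\Sp$ extends to a $1$-Lipschitz map from $\mathbb{S}^n$ into $\Sp$.
\end{lemma}

\section{The low spectrum for the cube and the dodecahedron}\label{sec:3}

In this section $k\in\{6,12\}$, so that $q=3$. Our goal is the following count.

\begin{theorem}\label{thm:spectrum}
We have
\[
\mu_{k-1}<\mu_k=\mu_{k+1}=\mu_{k+2}=\mu_{k+3}=\Lambda<\mu_{k+4}.
\]
The eigenspace of $\Lambda$ is $\R g\oplus\{L_\xi g:\xi\in\R^3\}$.
\end{theorem}

We begin by reducing each symmetry class to a problem on $F$. Let $\rho$ be an orthogonal representation of $W$ on a Euclidean space $E$, and set
\[
E_1:=\ker(\rho(s_1)-1),\qquad E_2:=\ker(\rho(s_2)-1),\qquad E_3:=\ker(\rho(s_3)+1).
\]
Let $\cH(\rho)$ consist of the maps in $H^1(F;E)$ whose traces on $OM$, $OV$, $MV$ take values in $E_1$, $E_2$, $E_3$, respectively. We extend $\Psi\in\cH(\rho)$ to $\Sp$ by $\Psi(wx)=\rho(w)\Psi(x)$. Then $v\mapsto\langle\Psi,v\rangle$ is a $W$-equivariant linear map from $E$ to $\cH$, and every such map arises in this way.

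The representation $\rho_0(w):=(\det w)\,w$ on $\R^3$ plays a special role. If $\alpha_i$ is a unit normal to the mirror of $s_i$, its three subspaces are $\R\alpha_1$, $\R\alpha_2$ and $\alpha_3^\perp$. The map $\Phi_0:=x\times\nabla g$ belongs to $\cH(\rho_0)$, and $\langle\Phi_0,\xi\rangle=L_\xi g$. The next lemma says that $\rho_0$ is extremal among the representations with $E_1\cap E_2=\{0\}$.

\begin{lemma}\label{lem:contraction}
If $E_1\cap E_2=\{0\}$, then there is a $1$-Lipschitz map $\Pi:E\to\R^3$ such that $|\Pi v|=|v|$ for all $v\in E$ and
\[
\Pi(E_1)\subset\R\alpha_1,\qquad\Pi(E_2)\subset\R\alpha_2,\qquad\Pi(E_3)\subset\alpha_3^\perp.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $\mathsf P_i$ be the orthogonal projection onto $E_i$. We claim that
\begin{align}\label{eq:angles}
|\mathsf P_1v|\le\cos(\pi/p),\qquad|\mathsf P_3v|\le\frac{\sqrt3}{2},\qquad\text{for every unit vector }v\in E_2.
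\end{align}
Suppose that $\theta\in(0,\pi/2)$ is a principal angle between $E_2$ and $E_i$. Then $(2\mathsf P_2-1)(2\mathsf P_i-1)$ acts on some plane as a rotation by $2\theta$. For $i=1$ this operator is $\rho(s_2s_1)$, whose $p$-th power is $1$. Hence $\theta\ge\pi/p$, and the angle $0$ is excluded by assumption. For $i=3$ the operator is $-\rho(s_2s_3)$, whose cube is $-1$. Hence $E_2\cap E_3=\{0\}$ and $\theta\ge\pi/6$. This proves \eqref{eq:angles}. Note also that $\mathsf P_1$ and $\mathsf P_3$ commute, by \eqref{eq:coxeter}.

\textbf{Step 2.} We have $\alpha_1\perp\alpha_3$, $|\alpha_1\cdot\alpha_2|=\cos(\pi/p)$ and $|\alpha_2\cdot\alpha_3|=1/2$. After changing signs, we can choose an orthonormal basis with $e_1=\alpha_1$, $e_3=\alpha_3$ and
\[
\alpha_2=\frac{\sqrt3}{2}(\cos t_0\,e_1+\sin t_0\,e_2)+\frac12e_3,\qquad \frac{\sqrt3}{2}\cos t_0=\cos\frac\pi p,\quad 0<t_0<\frac\pi2.
\]
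For a unit vector $v$, put $t(v):=\min\{t_0,\arccos|\mathsf P_1v|\}$ and define
\[
\Pi v:=\begin{cases}\alpha_1&\text{if }v\in E_1,\\ \alpha_2&\text{if }v\in E_2,\\ \cos t(v)\,e_1+\sin t(v)\,e_2&\text{if }v\in E_3.\end{cases}
\]
The definitions agree on $E_1\cap E_3$, and the other two intersections are trivial. All values lie in a closed octant. We check that
\begin{align}\label{eq:inner}
\langle v,v'\rangle\le\langle\Pi v,\Pi v'\rangle
\end{align}
whenever both sides are defined.

This is trivial if both vectors lie in $E_1$, or both in $E_2$. If both lie in $E_3$, it holds because $t$ is $1$-Lipschitz on the unit sphere. If $v\in E_1$ and $v'\in E_2$, it follows from \eqref{eq:angles}. If $v\in E_3$ and $v'\in E_1$, then $\langle v,v'\rangle\le|\mathsf P_1v|\le\cos t(v)$, as required.

It remains to consider $v\in E_3$ and $v'\in E_2$. With $t=t(v)$, the right-hand side of \eqref{eq:inner} is $\frac{\sqrt3}2\cos(t_0-t)$. Put $y:=\mathsf P_3v'$, so that $\langle v,v'\rangle=\langle v,y\rangle$ and $|y|\le\sqrt3/2$. This settles the case $t=t_0$. Let $t<t_0$, so that $|\mathsf P_1v|=\cos t$. Since $|\mathsf P_1y|=|\mathsf P_3\mathsf P_1v'|\le\cos(\pi/p)$, we can write $|\mathsf P_1y|=\frac{\sqrt3}2\cos\tau$ with $t_0\le\tau\le\pi/2$. Then $|y-\mathsf P_1y|\le\frac{\sqrt3}2\sin\tau$, and
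\[
\langle v,y\rangle\le\frac{\sqrt3}2(\cos\tau\cos t+\sin\tau\sin t)\le\frac{\sqrt3}2\cos(t_0-t).
\]

\textbf{Step 3.} By \eqref{eq:inner} and Lemma \ref{lem:kirszbraun}, $\Pi$ extends to a $1$-Lipschitz map from the unit sphere of $E$ to $\Sp$. (If $\dim E<3$, first embed $E$ in $\R^3$.) Extend it to $E$ by $\Pi(rv)=r\,\Pi v$ for $r\ge0$. The resulting map preserves norms and satisfies \eqref{eq:inner} on all of $E$, so it is $1$-Lipschitz.
\end{proof}

Let $\cN$ be the span of the eigenfunctions that are orthogonal to $g$ and have eigenvalue at most $\Lambda$. We write $\cN=\cN'\oplus\cN''$, where $\cN'$ is the sum of the isotypic components whose irreducible representation satisfies $E_1\cap E_2\neq\{0\}$, and $\cN''$ is the sum of the others.

\begin{lemma}\label{lem:count}
(1) $\dim\cN'\le k-1$.\\
(2) Every $\Phi\in\cH(\rho_0)$ satisfies $\int_F|\nabla\Phi|^2\ge\Lambda\int_F|\Phi|^2$, with equality only if $\Phi\in\R\Phi_0$.
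\end{lemma}
\begin{proof}
Let $C^0,C^1,C^2$ be the real cochain spaces of the dual polyhedron, with coboundary operator $d$. Thus $C^0$ consists of the functions on the set of faces $G_i$, and $C^1$ of the antisymmetric functions on pairs of adjacent faces. The space $C^2$ has one coordinate for each point of $\cV$, and a reflection fixing that point reverses the sign of this coordinate. Since $H^1(\Sp;\R)=0$, we have $C^1=dC^0\oplus d^*C^2$, and $\dim dC^0=k-1$.

Define a $W$-equivariant map $b:\cH\to C^1$ by
\[
b(\psi)(i,j):=\int_{P_e\cap G_i}\psi-\int_{P_e\cap G_j}\psi,
\]
where $e$ is the edge between $G_i$ and $G_j$. We claim that $b$ is injective on $\cN$. Indeed, let $\psi\in\cN$ and $b(\psi)=0$. Then $Q(\psi)\le0$, while every $\psi_e$ has zero mean. By Lemma \ref{lem:rhombus}, $\psi=c_eg$ on $P_e$ for some constants $c_e$. Since $\psi$ is continuous and $g>0$ inside each face, the $c_e$ are all equal. As $\psi\perp g$, we get $\psi=0$.

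(1) The stabilizer of the face centered at $O$ is $\langle s_1,s_2\rangle$. By Frobenius reciprocity, an irreducible representation occurs in $C^0$ if and only if $E_1\cap E_2\ne\{0\}$. No such representation occurs in $C^2$. To see this, let $T:C^0\to C^2$ be equivariant, and consider its matrix entry corresponding to a face and a vertex. The reflection given by Lemma \ref{lem:mirror} shows that this entry equals its own negative, so $T=0$. Therefore $b(\cN')\subset dC^0$, which proves Point (1).

(2) The representation $C^1$ is induced from the character $s_1\mapsto1$, $s_3\mapsto-1$ of the edge stabilizer $\langle s_1,s_3\rangle$. Hence
\[
\dim\operatorname{Hom}_W(\rho_0,C^1)=\dim(\R\alpha_1\cap\alpha_3^\perp)=1.
\]
By the injectivity of $b$, every equivariant map $\R^3\to\cN$ is a multiple of $\xi\mapsto L_\xi g$. Thus, in the $\rho_0$-isotypic part of $\cH$, the least eigenvalue is $\Lambda$, and its eigenfunctions are the $L_\xi g$. Applying this to the components of $\Phi$ gives Point (2).
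\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
We first show that $\cN''=\{L_\xi g:\xi\in\R^3\}$. The right-hand side is contained in $\cN''$, since $\R\alpha_1\cap\R\alpha_2=\{0\}$. Conversely, $\cN''$ is a sum of irreducible subspaces $E$, each lying in the eigenspace of some $\mu\le\Lambda$. Let $\Psi\in\cH(\rho)$ correspond to the inclusion $E\subset\cH$, and let $\Pi$ be given by Lemma \ref{lem:contraction}. Then $\Phi:=\Pi\circ\Psi$ belongs to $\cH(\rho_0)$, with $|\Phi|=|\Psi|$ and $|\nabla\Phi|\le|\nabla\Psi|$. By Lemma \ref{lem:count} (2),
\[
\Lambda\int_F|\Psi|^2\le\int_F|\nabla\Phi|^2\le\int_F|\nabla\Psi|^2=\mu\int_F|\Psi|^2.
\]
Hence $\mu=\Lambda$ and $\Phi=a\Phi_0$ for some $a\neq0$.

Fix an interior point $y$ of $F$ with $\Psi(y)\ne0$, and set
\[
K(x):=a^2\langle\Phi_0(x),\Phi_0(y)\rangle-\langle\Psi(x),\Psi(y)\rangle.
\]
Since $\Pi$ is $1$-Lipschitz and preserves norms, $K\ge0$ in $F$ and $K(y)=0$. Moreover, $-\Delta K=\Lambda K\ge0$. The strong maximum principle gives $K\equiv0$ in $F$, and then on $\Sp$ by analyticity. So the nonzero element $\langle\Psi,\Psi(y)\rangle$ of $E$ has the form $L_\xi g$. By irreducibility, $E=\{L_\xi g:\xi\in\R^3\}$, as desired.

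Together with Lemma \ref{lem:count} (1), this shows that at most $k+3$ eigenvalues are less than or equal to $\Lambda$. At least four of them equal $\Lambda$, by Lemma \ref{lem:g} (3).

It remains to find $k-1$ eigenvalues below $\Lambda$. Suppose that $\phi=\sum_it_ig_i$ is orthogonal to all eigenfunctions with eigenvalue less than $\Lambda$. Since $Q(\phi)=0$, it lies in the eigenspace of $\Lambda$ and is a smooth section. Comparing normal derivatives on the edges, we find that all $t_i$ are equal. The $g_i$ span a space of dimension $k$, so there are at least $k-1$ eigenvalues below $\Lambda$.
\end{proof}

\section{Instability of the icosahedral partition}\label{sec:4}

Here $k=20$ and $q=5$. The function $g$ now vanishes to order $5/2$ at the vertices, so even its second derivatives vanish there. We use this to build a direction in which all the eigenvalues decrease. We write $H:=-\Delta-\Lambda$.

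\begin{proof}[Proof of Theorem \ref{thm:ico}]
\textbf{Step 1.} There is a smooth section $\phi$, vanishing near $\cV$, such that
\begin{align}\label{eq:phi}
Q(\phi)<0,\qquad\int_{G_i}g\,H\phi=0,\quad\forall\,1\le i\le20.
\end{align}

Place a vertex at the north pole, and let $(\theta,\varphi)$ be the colatitude and the longitude. Define $\gamma>0$ by $\gamma(\gamma+1)=\Lambda$. The function $f(x):=|x|^\gamma g(x/|x|)$ is harmonic in the cone over each face. Hence $\partial_3(x_1\partial_2-x_2\partial_1)f$ is harmonic there and homogeneous of degree $\gamma-1$. Its restriction to $\Sp$ is the smooth section
\[
\psi=(\gamma\cos\theta-\sin\theta\,\partial_\theta)\,\partial_\varphi g,
\]
which therefore satisfies $-\Delta\psi=(\gamma-1)\gamma\,\psi$, that is, $H\psi=-2\gamma\psi$. By Lemma \ref{lem:g} (1), $|\psi|\le C\operatorname{dist}(\cdot,\cV)^{1/2}$.

We claim that $\psi\not\equiv0$. Otherwise, consider a face lying in $\{0<\varphi<2\pi/5\}$ with a vertex at the pole. Solving the equation $\psi=0$ in $\theta$ and integrating in $\varphi$, we get $g=A(\varphi)\sin^\gamma\theta$ near the pole. The equation for $g$ gives $A''=-\gamma^2A$. Since $A$ is positive in $(0,2\pi/5)$ and vanishes at both ends, $\gamma=5/2$. By analyticity, $g$ is then a multiple of $\sin^{5/2}\theta\,\sin(5\varphi/2)$ in the whole face. This function does not vanish on the third edge, a contradiction.

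Let $\eta_r$ be a smooth $W$-invariant cut-off function, equal to $0$ within distance $r$ of $\cV$ and to $1$ beyond distance $2r$, with $|\nabla\eta_r|\le C/r$. Integration by parts gives
\[
Q(\eta_r\psi)=\int_{\Sp}|\nabla\eta_r|^2\psi^2-2\gamma\|\eta_r\psi\|^2\longrightarrow-2\gamma\|\psi\|^2<0\qquad\text{as }r\to0.
\]
We take $\phi:=\eta_r\psi$ with $r$ small. By Lemma \ref{lem:mirror}, each $G_i$ is preserved by a reflection $s\in W$ that fixes the pole. Since $g\circ s=g$ and $s$ reverses the longitude, $\phi\circ s=-\phi$. Thus $g\,H\phi$ is odd under $s$, and \eqref{eq:phi} follows.

\textbf{Step 2.} We distribute the gain equally among the faces. Put $\kappa:=-Q(\phi)/20>0$ and $a_i:=\int_{G_i}\phi\,H\phi$, so that $\sum_i(\kappa+a_i)=0$. For any smooth section $\chi$ vanishing near $\cV$, \eqref{eq:green} gives
\[
\int_{G_i}g\,H\chi=-\int_{\partial G_i}|\nabla g|\,\chi^i.
\]
A suitable $\chi$ supported near the midpoint of an edge makes these integrals equal to $1$ and $-1$ on the two adjacent faces, and to $0$ on the others. The adjacency graph is connected, so a linear combination of such sections satisfies
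\begin{align}\label{eq:chi}
\int_{G_i}g\,H\chi=-\kappa-a_i,\qquad\forall\,1\le i\le20.
\end{align}

\textbf{Step 3.} Let $h:=g+\varepsilon\phi+\varepsilon^2\chi$. It coincides with $g$ in a fixed neighborhood of $\cV$, and $|\nabla g|\ge c$ on the part of $\Sigma$ outside this neighborhood. By the implicit function theorem, for small $\varepsilon$ the zero set of $h$ is obtained by moving each edge normally by $O(\varepsilon)$, away from the vertices. Its complement consists of twenty Lipschitz domains $D_i^\varepsilon$, with $|D_i^\varepsilon\triangle G_i|\le C\varepsilon$.

Let $h_i$ equal $h$ in $G_i$ and $-h$ in the three adjacent faces. Then $h_i\in H^1_0(D_i^\varepsilon)$, and both $h_i$ and $Hh_i$ are $O(\varepsilon)$ on $D_i^\varepsilon\triangle G_i$. Using \eqref{eq:phi} and \eqref{eq:chi}, we obtain
\begin{align*}
\int_{D_i^\varepsilon}(|\nabla h_i|^2-\Lambda h_i^2)&=\int_{D_i^\varepsilon}h_i\,Hh_i=\int_{G_i}h\,Hh+O(\varepsilon^3)\\
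&=\varepsilon\int_{G_i}g\,H\phi+\varepsilon^2\Big(a_i+\int_{G_i}g\,H\chi\Big)+O(\varepsilon^3)=-\kappa\varepsilon^2+O(\varepsilon^3).
\end{align*}
Since $\int_{D_i^\varepsilon}h_i^2\to1$ as $\varepsilon\to0$, we conclude that $\lambda_1(D_i^\varepsilon)\le\Lambda-\kappa\varepsilon^2/2$ for all $i$ and all small $\varepsilon$.
\end{proof}

\section{Local minimality of the cube and the dodecahedron}\label{sec:5}

In this section $k\in\{6,12\}$. A competitor need not define an element of $\cH$, because its cells may cover the vertices. We therefore work in the larger space $\cX$, where a violation of the matching condition has a sign and is penalized linearly.

Let $\cE\subset\cH$ be the span of the first $k+3$ eigenfunctions. By Theorem \ref{thm:spectrum},
\begin{align}\label{eq:gap}
Q(\psi)\ge(\mu_{k+4}-\Lambda)\|\psi\|^2\quad\text{for }\psi\in\cH,\ \psi\perp\cE,\qquad\text{where }\mu_{k+4}>\Lambda.
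\end{align}

\begin{lemma}\label{lem:coercive}
There exist $\delta_0,c_0>0$ such that $Q(g+\psi)\ge c_0\|\psi\|^2$ for every $\psi\in\cX$ with $m(\psi)\ge0$, $\psi\perp\cE$ and $\|\psi\|\le\delta_0$.
\end{lemma}
\begin{proof}
If not, there are $\psi_n\in\cX$ with $m(\psi_n)\ge0$, $\psi_n\perp\cE$, $0<\varepsilon_n:=\|\psi_n\|\to0$ and $Q(g+\psi_n)\le\varepsilon_n^2/n$. By \eqref{eq:green}, the functions $\phi_n:=\psi_n/\varepsilon_n$ satisfy
\[
Q(\phi_n)+\frac{2}{\varepsilon_n}\int_\Sigma|\nabla g|\,m(\phi_n)\le\frac1n.
\]
The integral is nonnegative and $Q(\phi_n)\ge-\Lambda$. Hence $\{\phi_n\}$ is bounded in $\cX$, and the integral tends to zero. Along a subsequence, $\phi_n\to\phi$ weakly in $\cX$ and strongly in $L^2(\Sp)$, and the traces converge in $L^2(\Sigma)$. Since $m(\phi)\ge0$ and $|\nabla g|>0$ on $\Sigma$, we get $m(\phi)=0$. Thus $\phi\in\cH$, $\phi\perp\cE$, $\|\phi\|=1$ and $Q(\phi)\le0$, contradicting \eqref{eq:gap}.
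\end{proof}

For $v=(v_1,\dots,v_k)\in L^2(\Sp)^k$, we use the combinations familiar from \cite{CTV} to define a single function
\[
\widehat v:=v_i-\sum_{j\ne i}v_j\quad\text{in }G_i,\qquad1\le i\le k.
\]
Suppose that the $v_i\in H^1(\Sp)$ are nonnegative and that $v_iv_j=0$ for $i\neq j$. Then $\widehat v\in\cX$ and
\begin{align}\label{eq:hat}
Q(\widehat v)=\sum_{i=1}^kQ(v_i),\qquad m(\widehat v)\ge0,\qquad\|\widehat v-g\|^2\ge\sum_{i=1}^k\|v_i-g_i\|^2.
\end{align}
Indeed, $m(\widehat v)=2\sum_{l\ne i,j}v_l$ on the edge between $G_i$ and $G_j$. The last inequality holds pointwise: at a point of $G_i$ where $v_j>0$ for some $j\ne i$, it reads $(v_j+g_i)^2\ge v_j^2+g_i^2$.

The weights of the components and a rotation provide exactly the $k+3$ parameters needed to achieve orthogonality to $\cE$.

\begin{lemma}\label{lem:modulation}
There exists $\delta_1>0$ with the following property. If $u_1,\dots,u_k\in L^2(\Sp)$ and $\sum_i\|u_i-g_i\|<\delta_1$, then there are $t\in(1/2,2)^k$ and $R\in SO(3)$ such that $v_i:=t_i\,u_i\circ R$ satisfy
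\[
\widehat v-g\perp\cE,\qquad\|\widehat v-g\|\le\delta_0.
\]
\end{lemma}
\begin{proof}
Let $R_\xi$ be the time-one flow of the field $\xi\times x$. For $(t,\xi)\in\R^k\times\R^3$, put $v_i=t_i\,u_i\circ R_\xi$, and let $\mathcal F_u(t,\xi)$ be the orthogonal projection of $\widehat v-g$ onto $\cE$. The map $\mathcal F_u$ is continuous.

Let $\mathcal F_0$ be this map for $u_i=g_i$. It vanishes at $z_0:=((1,\dots,1),0)$. It is $C^1$, because $g_i\in H^1(\Sp)$. Since $\nabla g_i=0$ a.e.\ outside $G_i$, its differential at $z_0$ sends $(\tau,\xi)$ to the projection of
\[
\zeta:=\sum_i\tau_ig_i+L_\xi g\in\cH.
\]
By Lemma \ref{lem:g}, $Q(\zeta)=0$. If $\zeta\perp\cE$, then \eqref{eq:gap} gives $\zeta=0$. As $\int_{G_i}g\,L_\xi g=0$ for each $i$, this forces $\tau=0$, and then $\xi=0$. The differential is therefore injective, hence invertible.

Consequently, $\mathcal F_0$ has Brouwer degree $\pm1$ on every small ball centered at $z_0$. Fix such a ball on which $t\in(1/2,2)^k$ and $\|\widehat v-g\|\le\delta_0/2$ for $u_i=g_i$. If $\delta_1$ is small, then $\|\widehat v-g\|\le\delta_0$ on this ball, and $\mathcal F_u$ is uniformly close to $\mathcal F_0$ there. So $\mathcal F_u$ has a zero in the ball.
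\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We first choose $\delta>0$ so that the conditions $\sum_i|D_i\triangle G_i|<\delta$ and $\Lambda(\cD)\le\Lambda+\delta$ imply $\sum_i\|u_i-g_i\|<\delta_1$. This is possible by compactness. Indeed, along a sequence of partitions satisfying these conditions with $\delta\to0$, any weak $H^1$ limit of the $u_i$ is nonnegative, has unit norm and vanishes a.e.\ outside $G_i$. It lies in $H^1_0(G_i)$ and has energy at most $\Lambda$, so it equals $g_i$.

If $\Lambda(\cD)>\Lambda+\delta$, then \eqref{eq:stability} holds with $c=\delta/(2k)$. Otherwise, take $t$, $R$ and $v$ from Lemma \ref{lem:modulation}. Applying Lemma \ref{lem:coercive} to $\psi=\widehat v-g$ and using \eqref{eq:hat}, we get
\[
\sum_{i=1}^kt_i^2\big(\lambda_1(D_i)-\Lambda\big)=Q(\widehat v)\ge c_0\sum_{i=1}^k\|t_i\,u_i\circ R-g_i\|^2\ge\frac{c_0}4\sum_{i=1}^k\|u_i\circ R-g_i\|^2.
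\]
The last step uses that $u_i\circ R$ and $g_i$ have unit norm. Since $0<\sum_it_i^2\le4k$, this gives \eqref{eq:stability}. Finally, $u_i>0$ in $D_i$, so $u_i\circ R=g_i$ implies $|D_i\triangle RG_i|=0$.
\end{proof}

\section{Global minimality in two classes}\label{sec:6}

This section contains the proof of Theorem \ref{thm:global}. As before, $u_i$ is the ground state of $D_i$.

\subsection{Partitions avoiding the vertices}

\begin{proof}[Proof of Theorem \ref{thm:global} (1)]
We may assume that $R$ is the identity. Gluing two copies of each face crosswise along the edges gives a double covering of $\Sp\setminus\cV$, which is trivial over the simply connected set $D_i$. Hence there is a locally constant function $\sigma_i:D_i\setminus\Sigma\to\{\pm1\}$ that changes sign across $\Sigma$. Then $\sigma_iv\in\cH$ for $v\in C_c^\infty(D_i)$, and by density $\sigma_iu_i\in\cH$.

The $k$ functions $\sigma_iu_i$ live on disjoint sets, so the Rayleigh quotient is at most $\Lambda(\cD)$ on their span. The min-max principle and Theorem \ref{thm:spectrum} give $\Lambda(\cD)\ge\mu_k=\Lambda$.
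\end{proof}

\subsection{Partitions invariant under a quarter turn}

Let $k=6$, and let $R_\theta$ be the rotation by $\theta$ about the $x_3$-axis. We may assume that $\sigma:=R_{\pi/2}$ permutes the cells and preserves the cube. We write $\sigma D_i=D_{\sigma(i)}$, so that $u_{\sigma(i)}\circ\sigma=u_i$.

\begin{lemma}\label{lem:orbits}
Either $\sigma$ fixes all six cells, or it fixes two of them and permutes the other four cyclically.
\end{lemma}
\begin{proof}
It suffices to exclude an orbit of length two. Suppose that $\sigma^2D=D$ and $\sigma D\cap D=\emptyset$. Then $D$ contains neither pole. Join a point $x\in D$ to $\sigma^2x$ by a path in $D$, and append the image of this path under $\sigma^2$. We obtain a closed curve $\Gamma\subset D$ with odd winding number about the axis.

The curve $\sigma\Gamma$ is disjoint from $\Gamma$ and separates the poles. The two curves have the same maximal and minimal heights. So meridians join a highest point of $\Gamma$ to the north pole, and a lowest point of $\Gamma$ to the south pole, without meeting $\sigma\Gamma$. Together with $\Gamma$, they connect the poles in the complement of $\sigma\Gamma$, which is impossible.
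\end{proof}

The next lemma selects weights and an angle for which no component dominates in any rhombus. The argument is a variant, with one parameter, of the degree proof of the Knaster-Kuratowski-Mazurkiewicz lemma.

\begin{lemma}\label{lem:balance}
There exist $t_1,\dots,t_6\ge0$, not all zero, and $\theta\in\R$ such that
\begin{align}\label{eq:balance}
\int_{R_\theta P_e}t_iu_i\le\sum_{j\ne i}\int_{R_\theta P_e}t_ju_j\qquad\text{for every $i$ and every edge $e$.}
\end{align}
\end{lemma}
\begin{proof}
Let $I_1,\dots,I_n$ be the orbits of $\sigma$ on the indices, where $n\in\{3,6\}$. Let $T$ be the simplex of the vectors $\tau\in[0,1]^n$ with $\sum_\nu\tau_\nu=1$. For $\tau\in T$, put $t_i:=\tau_\nu$ when $i\in I_\nu$. The twelve rhombi form three orbits under $\sigma$; let $P^1,P^2,P^3$ be representatives. Define
\[
\beta_{a,i}(\tau,\theta):=\Big(\int_{R_\theta P^a}\Big(t_iu_i-\sum_{j\ne i}t_ju_j\Big)\Big)^+,\qquad1\le a\le3,\quad1\le i\le6.
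\]
For each $a$, at most one $\beta_{a,i}$ is positive. Moreover,
\begin{align}\label{eq:shift}
\beta_{a,\sigma(i)}(\tau,\theta+\pi/2)=\beta_{a,i}(\tau,\theta).
\end{align}
By symmetry, \eqref{eq:balance} holds at any common zero of the $\beta_{a,i}$.

Assume that there is no common zero. Then
\[
f_\nu:=\frac{\sum_a\sum_{i\in I_\nu}\beta_{a,i}}{\sum_a\sum_i\beta_{a,i}},\qquad1\le\nu\le n,
\]
defines a continuous map $f:T\times Z\to T$, where $Z:=\R/\frac\pi2\mathbb{Z}$. Since $f_\nu=0$ when $\tau_\nu=0$, each $f(\cdot,\theta)$ maps every face of $T$ into itself. It therefore has degree one over the interior of $T$.

\textbf{Case 1.} $n=6$. At most three of the $f_\nu$ are positive at any point. So $f$ misses the interior of $T$, a contradiction.

\textbf{Case 2.} $n=3$. Let $I_3$ be the orbit of length four, and let $U\subset T\times Z$ be the preimage of the interior of $T$. At a point $(\tau,\theta)\in T\times\R$ lying over $U$, each orbit accounts for exactly one positive $\beta_{a,i}$. This determines an index $i(\tau,\theta)\in I_3$, which is locally constant. By \eqref{eq:shift}, it is replaced by its image under $\sigma$ when $\theta$ increases by $\pi/2$. Hence every loop in $U$ winds around $Z$ a multiple of four times.

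On the other hand, let $\widetilde f$ be a smooth map into the affine hull of $T$ that is uniformly close to $f$. Let $y$ be a point near the barycenter of $T$ that is a regular value of both $\widetilde f$ and $\widetilde f(\cdot,0)$. Then $\widetilde f^{-1}(y)$ is contained in $U$ and does not meet $\partial T\times Z$, so it is a finite union of circles. Since the degree is one, these circles cross $T\times\{0\}$ transversally at an odd number of points. One of them therefore winds around $Z$ an odd number of times, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global} (2)]
Assume that $\Lambda(\cD)\le\Lambda$. Take $t$ and $\theta$ from Lemma \ref{lem:balance}, and rotate the cube so that $\theta=0$. Put $v_i:=t_iu_i$ and $v:=\sum_iv_i\in H^1(\Sp)$.

Fix an edge $e$. By \eqref{eq:balance}, the numbers $\int_{P_e}v_i$ are the side lengths of a closed, possibly degenerate, planar polygon. So there are $z_i\in\mathbb{C}$ with $|z_i|=1$ such that $w:=\sum_iz_iv_i$ has zero mean on $P_e$. The cells are disjoint, hence $|w|=v$ and $|\nabla w|=|\nabla v|$ a.e. Lemma \ref{lem:rhombus} now gives $\int_{P_e}(|\nabla v|^2-\Lambda v^2)\ge0$. Summing over the edges,
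\[
0\le\int_{\Sp}(|\nabla v|^2-\Lambda v^2)=\sum_{i=1}^6t_i^2\big(\lambda_1(D_i)-\Lambda\big)\le0.
\]
Thus equality holds on every rhombus, and $v=c_eg$ on $P_e$. Since $v\in H^1(\Sp)$ and $g>0$ inside the faces, all $c_e$ equal the same positive constant.

If $t_i>0$, then $v_i$ is positive and continuous in $D_i$. So $g>0$ in $D_i$, and $D_i$ lies in a single face. Since $v>0$ a.e., these cells cover $\Sp$ up to a null set. There are six faces and only six cells. Hence each face contains exactly one cell and coincides with it up to a null set. By domain monotonicity, $\Lambda(\cD)\ge\Lambda$. This proves both assertions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries, Trans. Amer. Math. Soc. 282 (1984).
\bibitem{BCCKM} G. Berkolaiko, Y. Canzani, G. Cox, P. Kuchment and J. L. Marzuola, Stability of spectral partitions with corners, preprint.
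\bibitem{BCCM} G. Berkolaiko, Y. Canzani, G. Cox and J. L. Marzuola, Homology of spectral minimal partitions, preprint.
\bibitem{Bog} B. Bogosel, Efficient algorithm for large spectral partitions, arXiv:1705.08739.
\bibitem{BHH} V. Bonnaillie-No\"el, B. Helffer and T. Hoffmann-Ostenhof, Nodal domains, spectral minimal partitions, and their relation to Aharonov-Bohm operators, arXiv:1711.01174.
\bibitem{CL} L. A. Caffarelli and F.-H. Lin, An optimal partition problem for eigenvalues, J. Sci. Comput. 31 (2007).
\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, On a class of optimal partition problems related to the Fu\v{c}\'ik spectrum and to the monotonicity formulae, Calc. Var. Partial Differential Equations 22 (2005).
\bibitem{ER} C. M. Elliott and T. Ranner, A computational approach to an optimal partition problem on surfaces, arXiv:1408.2355.
\bibitem{FH} S. Friedland and W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, Comment. Math. Helv. 51 (1976).
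\bibitem{HH} B. Helffer and T. Hoffmann-Ostenhof, On a magnetic characterization of spectral minimal partitions, J. Eur. Math. Soc. 15 (2013).
\bibitem{HHT1} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, Nodal domains and spectral minimal partitions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{HHT2} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, On spectral minimal partitions: the case of the sphere, arXiv:0903.3326.
\bibitem{Kas} M. Kassabov, Subspace arrangements and property T, Groups Geom. Dyn. 5 (2011).
\bibitem{LS} U. Lang and V. Schroeder, Kirszbraun's theorem and metric spaces of bounded curvature, Geom. Funct. Anal. 7 (1997).
\bibitem{Tj} Regularity of $T$-junctions in the optimal partition problem, preprint, arXiv:2612.13914.
\bibitem{Spe} E. Sperner, Zur Symmetrisierung von Funktionen auf Sph\"aren, Math. Z. 134 (1973).
\bibitem{Sun} M. Sundqvist, The Y-partition is the optimal three-partition for the disc and the harmonic oscillator, arXiv:2609.21964.
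\bibitem{TW} C. H. Taubes and Y. Wu, Topological aspects of $\mathbb{Z}/2\mathbb{Z}$ eigenfunctions for the Laplacian on $S^2$, J. Differential Geom. 128 (2024).
\bibitem{Val} F. A. Valentine, A Lipschitz condition preserving extension for a vector function, Amer. J. Math. 67 (1945).
\bibitem{Zha} Y. Zhang, The honeycomb conjecture for minimax spectral partitions, arXiv:2612.25114.
\end{thebibliography}

\end{document}
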